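\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\FA}{\mathrm{FA}}

\begin{document}
\title{Exactly Optimal Anomaly Detection via\\ Sequential Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single probe must find the abnormal members of a set of $K$ independent processes. An abnormal process costs one unit per time step until it is declared, the probe may move at any time, and the errors are constrained. Cohen and Zhao gave a policy for this problem that is optimal to first order as the error probabilities vanish. We determine the exact optimum for processes that share a general pair of observation densities. If no anomaly may be missed and the false-alarm level is below a positive constant, then every optimal strategy always probes the process most likely to be abnormal. The optimal test is not a sequential probability ratio test with a fixed boundary: its boundary is asymptotically inversely proportional to the expected number of anomalies still present. If a miss probability $\beta$ is allowed along with a false-alarm level $\alpha$, a truncated version of the strategy is optimal to within $O(\sqrt{\beta}\log(1/\alpha\beta))$.
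\end{abstract}

\begin{IEEEkeywords}
Anomaly detection, sequential design of experiments, exact optimality, follow-the-leader, Wiener--Hopf factorization.
\end{IEEEkeywords}

\section{Introduction}

A monitor is responsible for $K$ processes, such as the components of a network or the channels of a radio band. Process $k$ is abnormal with probability $\pi_k$, independently of the others, and an abnormal process does damage until the monitor names it. One noisy sample, from one process, can be taken per time step. The monitor must decide where to look next and when the evidence against a process is sufficient. Its goal is to minimize the expected total damage while keeping errors rare.

Cohen, Zhao and Swami \cite{CZS} solved this problem when each test must be finished before the next one starts. Cohen and Zhao \cite{CZ} removed that restriction. Their CL-$\pi cN$ policy combines a posterior index, sparse round-robin exploration, and a sequential probability ratio test (SPRT) for each process. They proved that the ratio of its cost to the optimal cost tends to one as the error probabilities vanish. Many different policies share this property, so it does not tell us what an optimal strategy does.

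\subsection{Main Results}

We find the optimal strategies when the processes have a common cost rate and a common pair of densities $f_0,f_1$. Call an undeclared process a \emph{leader} if no undeclared process has a larger posterior probability of being abnormal.

Theorem~\ref{th:exact} treats the problem in which no anomaly may be missed. It shows that, for every false-alarm level below some $\alpha_0>0$, an optimal strategy exists and \emph{every optimal strategy probes only leaders}. There is no remainder term, and the comparison is with all adaptive randomized rules for probing and declaring. For equal priors, the densities need only be mutually absolutely continuous and satisfy a moment condition. Arbitrary priors are covered when the log-likelihood ratio is non-arithmetic and the constraint is on the expected number of false alarms.

For identical processes the index of \cite{CZ} increases with the posterior probability. Thus the index part of CL-$\pi cN$ is exactly right, while forced exploration of a non-leader is strictly harmful. The SPRT must also be changed. Theorem~\ref{th:form} shows that the leader should be declared when its posterior odds reach
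\[
\frac{\text{constant}+o(1)}{\alpha\,(1+\sigma)},
\]
where $\sigma$ is the posterior expected number of anomalies among the other undeclared processes. The same theorem gives the optimal cost up to $o(1)$. Theorem~\ref{th:two} returns to two-sided error constraints. In the regime of \cite{CZ}, its optimality gap is exponentially small in the optimal cost.

The difficulty is that the tests are coupled. Every sample delays all waiting anomalies, so the right boundary for the leader depends on the states of the other processes. It could therefore pay to probe another process just to learn how urgent the present test is. We show that, for all densities, this information is worth at most half of the delay it imposes on the leader (Lemma~\ref{lem:one}). We then solve a limiting problem and obtain a strict loss for every deviation from the leader (Lemma~\ref{lem:limit}). The loss survives at small positive error levels, even near ties, and a barrier argument turns this local statement into global optimality.

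Two limits should be stated. Unlike \cite{CZ}, we do not treat unequal costs, unequal densities or several probes. Also, $\alpha_0$ depends on $K$, the priors and the densities, and the proof gives no useful numerical value for it.

\subsection{Related Work}

For one process, the exact optimality of the SPRT is due to Wald and Wolfowitz \cite{WW}. When the experiment can be chosen, most of the theory follows Chernoff \cite{Chernoff} and is asymptotic. This includes the work on anomaly search in \cite{CZ,CZ2,GCZ,TF,XF}. Finer asymptotic results were obtained by Keener \cite{Keener} and by Lalley and Lorden \cite{LL} for a single terminal decision, and by Lorden \cite{Lorden77} and Liu and Song \cite{LS} without control of sampling.

Exact results are known for other search problems. For finding one anomaly in an infinite supply of processes, see Lai, Poor, Xin and Georgiadis \cite{Lai} and Bayraktar and Kravitz \cite{BK}. Chandrasekaran and Karp \cite{CK} showed that following the leader is optimal for independent coins when the search ends at a prescribed posterior level. With exactly one anomaly and a fixed horizon, it is optimal for symmetric densities \cite{Castanon} and for Brownian observations \cite{Scan}. With sequential stopping, Ernst, Rogers and Zhou \cite{ERZ} found priors for which it is strictly suboptimal in the Brownian model.

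If the boundaries were fixed in advance, our problem would be solved by a Gittins index \cite{Gittins,VWB}. Here they are part of the decision, and each process is a bandit superprocess. Whittle's sufficient condition for an index solution \cite{Whittle} asks for an internal rule that is optimal at every price of time. It fails here, since the best boundary depends on that price. We do borrow from this theory the idea of interchanging two blocks of samples. The one-process problem in Lemma~\ref{lem:one}(a) was analyzed by Lorden \cite{Lorden77}, and the use of random-walk fluctuation theory in optimal stopping goes back at least to \cite{DLT}.

\section{System Model and Problem Formulation}

The states $\theta_1,\dots,\theta_K\in\{0,1\}$ are independent, and $\theta_k=1$ (abnormal) has probability $\pi_k\in(0,1)$. Given the states, all samples are independent, and those of process $k$ have density $f_{\theta_k}$. Write $\Prb_i,\E_i$ for sampling from $f_i$. Let $\Lambda=f_1(Y)/f_0(Y)$ be the likelihood ratio of one sample and $L_t$ that of $t$ samples. Put $D_0=-\E_0\log\Lambda$ and $D_1=\E_1\log\Lambda$. We assume the following.
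\begin{itemize}
\item[A1:] The two laws are distinct and mutually absolutely continuous, $D_0<\infty$, and $\E_1(\log\Lambda)^2<\infty$.
\item[A2:] Either $\log\Lambda$ is non-arithmetic, or it has span $d$ and the prior log-odds differ by integer multiples of $d$.
\end{itemize}
Here span $d$ means that $d>0$ is the largest number with $\log\Lambda\in d\mathbb{Z}$ almost surely, and non-arithmetic means that there is no such number. Equal priors always satisfy A2.

\begin{definition}
A strategy probes one undeclared process at each time $1,2,\dots$, as long as one remains. At time $0$ and after each probe, it may declare any processes normal or abnormal. Its choices may depend on the whole history and may be randomized.
\end{definition}

Let $\tau_k\le\infty$ be the time at which process $k$ is declared. Let $P_k^{FA}$ be the probability of declaring it abnormal given $\theta_k=0$, and $P_k^{MD}$ that of declaring it normal given $\theta_k=1$. The expected cost and the expected number of false alarms are
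\[
\cost=\E\sum_{k}\theta_k\tau_k,\qquad \FA=\sum_k(1-\pi_k)P_k^{FA}.
\]
The problem is to find
\begin{equation}\label{eq:problem}
\cost^*(\alpha,\beta)=\inf\{\cost:\ \FA\le\alpha,\ \ P_k^{MD}\le\beta\ \text{ for all }k\}.
\end{equation}
For equal priors $\pi$, the constraint $\FA\le\alpha$ may be replaced by the per-process constraints $P_k^{FA}\le\alpha/(K(1-\pi))$ used in \cite{CZ}. Indeed, relabeling the processes at random equalizes the $P_k^{FA}$ without changing $\cost$ or $\FA$. The two problems then have the same value, and every solution of the per-process problem solves \eqref{eq:problem}.

\section{Anomaly Detection Without Missed Anomalies}

Let $\beta=0$. By A1, no process can then be declared normal, so $\cost$ is the entire damage to the system. In this section and its proofs, ``declare'' means ``declare abnormal.''

\subsection{The Follow-the-Leader Policy}

Give each false alarm a price $\lambda$ and consider $\cost+\lambda\,\FA$. When $n$ processes are undeclared, the state is the vector $z\in(0,\infty)^n$ of their posterior odds. Put
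\[
p_k=\frac{z_k}{1+z_k},\qquad \sigma(z)=\sum_kp_k,\qquad
T_kG(z)=\E_0\big[(1-p_k+p_k\Lambda)\,G(z_k\Lambda,z_{-k})\big],
\]
where $z_{-k}$ omits coordinate $k$. Thus $T_kG$ is the expected value of $G$ after process $k$ is probed. The optimal value satisfies $V_0=0$ and
\begin{equation}\label{eq:V}
V_n(z)=\min_k\,\min\big\{\lambda(1-p_k)+V_{n-1}(z_{-k}),\ \ \sigma(z)+T_kV_n(z)\big\}.
\end{equation}
Let $F_n$ be the optimal value when only a current leader may be probed or declared. Both $V_n$ and $F_n$ are symmetric. We usually label a leader as process $1$ and write $z=(x,w)$ with $x\ge\max w$. Then $F_0=0$ and
\begin{equation}\label{eq:F}
F_n(x,w)=\min\big\{\lambda(1-p_1)+F_{n-1}(w),\ \ \sigma(z)+T_1F_n(z)\big\}.
\end{equation}
This is a sequence of pure stopping problems. An \emph{FTL$(\lambda)$ strategy} always acts on a leader, and declares or probes it according to a minimizing term in \eqref{eq:F}. Ties may be broken in any way.

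\subsection{Performance Analysis}

\begin{theorem}\label{th:exact}
Fix $K$, the priors and the densities, subject to A1 and A2. There are $\lambda_0<\infty$ and $\alpha_0>0$ with the following properties.
\begin{itemize}
\item[(i)] For $\lambda\ge\lambda_0$, a strategy minimizes $\cost+\lambda\,\FA$ if and only if it is almost surely an FTL$(\lambda)$ strategy. There is a boundary $B_\lambda(w)$ such that these strategies declare the leader when $x>B_\lambda(w)$ and probe it when $x<B_\lambda(w)$.
\item[(ii)] For $0<\alpha\le\alpha_0$ and $\beta=0$, the infimum in \eqref{eq:problem} is attained. There is $\lambda(\alpha)\ge\lambda_0$ such that every strategy attaining it is an FTL$(\lambda(\alpha))$ strategy.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:exact}.
\end{IEEEproof}

Part (i) has a consequence of Wald--Wolfowitz type. No strategy without misses can have a smaller cost than an FTL$(\lambda)$ strategy while also having no larger $P_k^{FA}$ for any $k$.

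To describe the boundary, let $O_b$ be the overshoot of $\log L_t$ when it first reaches $[b,\infty)$. Put
\[
\varrho=\lim_{b\to\infty}\E_1O_b,\qquad \zeta=\lim_{b\to\infty}\E_1e^{-O_b},\qquad
Q=\sum_k\pi_k+\sum_{j<k}\pi_j\pi_k .
\]

\begin{theorem}\label{th:form}
Assume A1 and let $\log\Lambda$ be non-arithmetic.
\begin{itemize}
\item[(a)] As $\lambda\to\infty$, uniformly for bounded $w$,
\begin{equation}\label{eq:boundary}
B_\lambda(w)\sim\frac{\lambda\,\zeta D_1}{1+\sigma(w)}.
\end{equation}
\item[(b)] As $\alpha\to0$, we have $\lambda(\alpha)\sim Q/(D_1\alpha)$ and
\[
\cost^*(\alpha,0)=\frac{Q}{D_1}\Big(\log\frac{Q}{D_1\alpha}-1\Big)+W^*+o(1).
\]
Here $W^*$ is the function $W_K$ defined by the series \eqref{eq:W}, evaluated at the prior odds with $\lambda=1$.
\item[(c)] The strategy that follows the leader and uses the right side of \eqref{eq:boundary} as its boundary minimizes $\cost+\lambda\,\FA$ to within $o(1)$.
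\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:form}.
\end{IEEEproof}

\subsection{Implementation}

A probe changes one coordinate of $z$. A heap therefore maintains the leader in $O(\log K)$ operations per sample, and $\sigma(w)$ is updated in constant time. The boundary changes only when the leader does. There is no exploration schedule to tune. The exact boundary is given by \eqref{eq:F}, and Theorem~\ref{th:form}(c) allows it to be replaced by a closed form at a vanishing additive loss.

\section{Extension to Two-Sided Error Constraints}

When $\beta=0$, the normal processes are probed forever. For $\beta>0$, run a strategy that attains $\cost^*(\alpha,0)$, and stop as soon as every undeclared process has likelihood ratio at most $\beta$. Declare those processes normal.

\begin{theorem}\label{th:two}
Assume A1 and A2. For $0<\alpha\le\alpha_0$ and $0<\beta\le1/2$, this truncated strategy terminates almost surely and satisfies the constraints in \eqref{eq:problem}. Its cost is at most
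\[
\cost^*(\alpha,\beta)+C\sqrt{\beta}\,\log\frac1{\alpha\beta},
\]
where $C$ does not depend on $\alpha$ or $\beta$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:two}.
\end{IEEEproof}

In \cite{CZ}, $\log\alpha$ and $\log\beta$ are of the same order and the guaranteed gap is $o(\log(1/\alpha))$. In that regime the gap above is bounded by a positive power of $\alpha$.

\section{Numerical Example}

Let $f_0$ and $f_1$ be exponential with means $1$ and $2$. Then $D_1=1-\log2$, the overshoot is exponential with mean $1$, and $\zeta=1/2$. Take $K=10$, $\pi_k=1/2$ and $P_k^{FA}\le10^{-3}$, so that $\alpha=0.005$ and $Q=16.25$. A one-sided SPRT with this false-alarm probability declares a process at odds $500$. The limiting formulas of Theorem~\ref{th:form} give the boundary $1625/(1+\sigma(w))$. This is about $295$ at the start of the search and $1625$ when one process remains. The false-alarm budget is thus spent where delay is most expensive. The example illustrates the formulas and does not assert that $0.005\le\alpha_0$.

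\section{Conclusion}

For processes with common costs and densities, following the leader is exactly optimal at all sufficiently small false-alarm levels when no anomaly may be missed, and no other probing rule is. The coupling between processes affects only the declaration boundary. It remains to determine whether $\alpha_0$ can be taken independent of $K$, and what the exact optimum is for heterogeneous processes or several probes.

\section{Appendix}

We use three standard facts.
\begin{itemize}
\item[S1:] With nonnegative costs and finitely many actions, the value of a Markov decision problem satisfies Bellman's equation and is the limit of value iteration started from zero. If the value is finite, a strategy is optimal if and only if it almost surely uses minimizing actions \cite[Ch.~9]{BS}.
\item[S2:] For $b\ge0$, the first passage time of $\log L_t$ to $[b,\infty)$ has $\Prb_1$-mean $(b+\E_1O_b)/D_1\le b/D_1+C$. The limits $\varrho$ and $\zeta$ exist, with $b$ restricted to $d\mathbb Z$ in the arithmetic case. The first passage time below $-b$ has $\Prb_0$-mean at most $C(1+b)$ \cite{Lorden70}, \cite[Ch.~VIII]{Siegmund}.
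\item[S3:] Let $\nu=\min\{t:L_t<1\}$ and $H=L_\nu$. Let $J$ be the value of $L_t$ at the first $t\ge1$ with $L_t\ge1$; its $\Prb_0$-law is defective. Let $P$, $P_-$ and $P_+$ be the operators that integrate $G(u\Lambda)$, $G(uH)$ and $G(uJ)$ under $\Prb_0$. Then $I-P=(I-P_+)(I-P_-)$ whenever the integrals converge absolutely \cite[Sec.~XII.3]{Feller}.
\end{itemize}
Put $\bar\nu=\E_0\nu$ and $\gamma=1-\E_0H>0$. Wald's identity gives $\E_0\log H=-D_0\bar\nu$ and $\E_1\log J<\infty$. A \emph{ladder step} means probing one process until its odds fall below their starting value.

\subsection{Proof of Theorem~\ref{th:exact}}\label{app:exact}

We first assume that $\log\Lambda$ is non-arithmetic. Lemmas~\ref{lem:coarse} and~\ref{lem:one} give coarse bounds and treat one process. Lemma~\ref{lem:limit} solves the limiting problem, and Lemma~\ref{lem:approx} compares it with $F_n$. Lemmas~\ref{lem:loss} and~\ref{lem:barrier} show that $V_n=F_n$ on all states that matter.

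Let $z_{(2)}$ be the second largest coordinate of $z$, and let $\R_m=\{z:z_{(2)}\le m\}$ for $m\ge1$. For $n=1$, $\R_m$ is the whole space. Probing or declaring a leader never leads out of $\R_m$.

Throughout, $\lambda\ge e$. Constants $C$ may depend on $K$, on the densities, and on $m$ in statements restricted to $\R_m$. They do not depend on $\lambda$ or the state. Terms $o(1)$ are uniform over the stated domain as $\lambda\to\infty$. Put
\[
\Pi(z)=\prod_k(1+z_k),\quad \hat G=\Pi G,\quad a(w)=\Pi(w)(1+\sigma(w)),\quad b(w)=\Pi(w)\sigma(w).
\]
Then $\Pi\,T_kG=\E_0\hat G(z_k\Lambda,z_{-k})$ and $\hat\sigma(x,w)=xa(w)+b(w)$. The functions $\Pi,a,b$ are multi-affine with nonnegative coefficients.

Let $\Delta(x,w)=\hat F_n(x,w)-(1+x)\hat F_{n-1}(w)$. Let $\xi$ be the first time that $xL_t$ falls below a given level in $[\max w,x]$. Since $F_n\le n\lambda$ is bounded, we may iterate \eqref{eq:F} to obtain
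\begin{equation}\label{eq:DP}
\begin{aligned}
\Delta(x,w)=\inf_\tau\big\{&xa(w)\,\E_1(\tau\wedge\xi)+b(w)\,\E_0(\tau\wedge\xi)\\
&+\lambda\Pi(w)\,\Prb_0(\tau<\xi)+\E_0[\Delta(xL_\xi,w);\,\xi\le\tau]\big\}.
\end{aligned}
\end{equation}
The infimum is over stopping times of the leader's samples with $\E_1(\tau\wedge\xi)<\infty$.

\begin{lemma}\label{lem:coarse}
Put $p_{kk}=p_k$, $p_{jk}=p_jp_k$ for $j\ne k$, and
\[
\Psi_n(z)=\frac1{D_1}\sum_{j\le k}p_{jk}\log^+\frac{\lambda}{\max(z_j,z_k)}.
\]
For all $z$,
\begin{equation}\label{eq:coarse}
\Psi_n-C\le V_n\le F_n\le\Psi_n+C\sum_k\sqrt{p_k},\qquad F_n\le C\log\lambda\sum_k\sqrt{p_k}.
\end{equation}
Moreover, for $t\ge1$,
\begin{equation}\label{eq:mono}
\hat F_n(z)\le\hat F_n(tz_k,z_{-k})\le t\hat F_n(z).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $N_{jk}$ count the samples from $\{j,k\}$ up to time $\tau_j\wedge\tau_k$. Let $N'_{jk}$ count the samples from $j$ up to time $\tau_k$. Then
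\[
\sum_k\theta_k\tau_k=\sum_{j\le k}\theta_j\theta_kN_{jk}+\sum_{j\ne k}(1-\theta_j)\theta_kN'_{jk}.
\]

For the lower bound, take a strategy of finite cost and fix $j\le k$. Let $\E'$ be expectation given $\theta_j=\theta_k=1$, and let $X$ be the sum of the odds of $j$ and $k$ at time $\tau_j\wedge\tau_k$. A sample from $\{j,k\}$ changes the logarithm of this sum by $\log(1-q+q\Lambda)$ for some $q\in[0,1]$. The change is at most $|\log\Lambda|$ in absolute value. Its mean is at most $D_1$, since $\E_1\log(q+(1-q)/\Lambda)\le0$ by Jensen's inequality. Hence
\[
D_1\E'N_{jk}\ge\E'\log X-\log(z_j+z_k).
\]
Since $1-p_i=p_i/z_i$ at the first declaration among $j,k$, we also have $\FA\ge p_{jk}\E'(1/X)$. Assign $\lambda\,\FA/n^2$ to each pair. Because $D_1^{-1}\log X+\lambda/(n^2X)\ge D_1^{-1}\log\lambda-C$, the pair contributes at least $p_{jk}[D_1^{-1}\log(\lambda/\max(z_j,z_k))-C]$. Its contribution is also nonnegative. Summing gives the lower bound.

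For the upper bound, follow the leader and declare it whenever its odds are at least $\lambda$. The expected penalty is at most $\sum_kp_k$. The smaller odds in any pair never increase. So, whenever a sample counted in $N_{jk}$ is about to be taken, the likelihood ratio of the pooled earlier samples from $\{j,k\}$ is below $\lambda/\max(z_j,z_k)$. By S2, the first sum above has mean at most $\Psi_n+C\sum_kp_k$.

Next, a normal process $j$ is probed before $\tau_k$ only while its odds are at least $z_k\inf_tL_t$, where $L_t$ refers to process $k$. The maximal inequality gives $\E_1\log(1/\inf_tL_t)\le1$. By S2, the pair $(j,k)$ contributes at most
\[
Cp_k(1-p_j)\big(1+\log^+(z_j/z_k)\big)\le C\sqrt{p_k}.
\]
This proves the first part of \eqref{eq:coarse}, and the second part follows from it.

Property \eqref{eq:mono} holds for multi-affine functions with nonnegative coefficients. It is preserved by sums, minima and averaging over $\Lambda$. The formulas \eqref{eq:F} for different leaders agree at ties, by symmetry. So \eqref{eq:mono} follows by induction on $n$ and value iteration.
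\end{IEEEproof}

The value of the one-process problem is
\[
\varphi(A,y)=\inf_\tau\{A\,\E_1\tau+y\,\Prb_0(\tau<\infty)\}=\min\{y,\ A+\E_0\varphi(A\Lambda,y)\}.
\]
It is concave, nondecreasing and homogeneous of degree one, and $\hat F_1(x)=\varphi(x,\lambda)$. The function $\varphi(xa(w),\lambda\Pi(w))$ satisfies \eqref{eq:DP} with $b$ replaced by zero. Define
\begin{align*}
\varphi_\infty(A,y)&=\min_{t\in\mathbb R}\Big\{\frac{A(t+\varrho)}{D_1}+y\zeta e^{-t}\Big\}
=\frac{A}{D_1}\Big(\log\frac{\zeta D_1y}{A}+1+\varrho\Big),\\
h(A,y)&=\varphi_\infty(A,y)-\E_0\varphi_\infty(AH,y)=\gamma\varphi_\infty(A,y)+\frac{A}{D_1}\E_0[H\log H].
\end{align*}
For a stopping time $\tau$, put $\mu_\tau=\E_1(\tau\wedge\nu)$ and $\alpha_\tau=\Prb_0(\tau<\nu)$.

\begin{lemma}\label{lem:one}
(a) It is optimal for $\varphi(A,y)$ to stop as soon as $AL_t\ge\zeta D_1y$. Also $\varphi=\varphi_\infty+o(A)$ as $y/A\to\infty$, and $|\varphi(A,y)-AD_1^{-1}\log^+(y/A)|\le CA$ everywhere.

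(b) As $y/A\to\infty$, we have $\inf_\tau\{A\mu_\tau+y\alpha_\tau\}=h(A,y)+o(A)$. The rule in (a) attains this to within $o(A)$.

(c) Let $s_0\ge1$. Let $p'$ be the posterior probability after one sample from a process with prior probability $p$. Then
\[
\E\,\varphi\big(A(s_0+p'),y\big)\ge\varphi\big(A(s_0+p),y\big)-A/2 .
\]
\end{lemma}
\begin{IEEEproof}
(a) The map $t\mapsto t+\E_0\varphi(t\Lambda,1)$ is continuous and strictly increasing, and it tends to zero at $0$ by Lemma~\ref{lem:coarse}. Let $\ell$ be the point where it equals $1$. By S1, it is optimal to stop when $AL_t\ge\ell y$. By S2, the rule with $t$ in place of $\ell$ costs
\[
A\big[(\log(ty/A)+\varrho)/D_1+\zeta/t+o(1)\big].
\]
So $\ell$ minimizes $D_1^{-1}\log t+\zeta/t$, which gives $\ell=\zeta D_1$ and the expansion. For bounded $y/A$, use $\varphi\le y$.

(b) Apply \eqref{eq:DP} to $\varphi$ with $\xi=\nu$. Every $\tau$ satisfies $A\mu_\tau+y\alpha_\tau\ge\varphi(A,y)-\E_0\varphi(AH,y)$. For the optimal rule, the excess is
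\[
\E_0[\varphi(AH,y);\tau<\nu]\le\alpha_\tau\varphi(A,y)\le\varphi(A,y)^2/y=o(A).
\]
Now use (a) and $H\le1$.

(c) The function $s\mapsto\varphi(As,y)$ is bounded, concave, nondecreasing and zero at $0$. It therefore equals $\int\min(s,t)\,\kappa(dt)$ for a nonnegative measure $\kappa$. Put
\[
\delta(u,v)=\min(u,v)-\E_0\min(u\Lambda,v)\ge0.
\]
Bellman's inequality for $\varphi$ says that $\int\delta(s,t)\,\kappa(dt)\le As$.

Let $s=s_0+p$. Since $\E p'=p$, the difference $\min(s,t)-\E\min(s_0+p',t)$ vanishes unless $t=s_0+r$ with $0<r<1$. In that case Bayes' rule shows that it equals $\delta(u,v)$, where $u=p(1-r)$ and $v=r(1-p)$.

The ratio $\delta(u,v)/\min(u,v)$ equals $1-\E_0\min(\Lambda,v/u)$ for $v\ge u$, and $1-\E_0\min(\Lambda u/v,1)$ for $v\le u$. So it does not increase as $v/u$ moves away from $1$. Now $t/s$ lies between $1$ and $v/u$. Moreover $\min(u,v)\le1/4$ and $\min(s,t)\ge s_0\ge s/2$. Hence $\delta(u,v)\le\delta(s,t)/(2s)$. Integrating against $\kappa$ proves (c).
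\end{IEEEproof}

We next construct the limiting value. For symmetric $G$, let $\St G(z)=\E_0G(xH,w)$, where $x$ is the largest coordinate of $z$. Write $G\preceq g$ if $G$ is locally Lipschitz, $|G|\le g$, and $|z_k\partial_kG|\le g$ almost everywhere for each $k$.

If $g$ is symmetric, continuous and nondecreasing, then $G\preceq g$ implies $\St G\preceq\St g$ on any domain closed under decreasing coordinates. Indeed, wherever the leader is fixed, $\St G$ is an average of translates of $G$ in logarithmic coordinates, and it is continuous across ties. Put
\[
\omega(z)=\sum_k\big[\sqrt{z_k}+z_k\log(e+z_k)\big].
\]
Then
\begin{equation}\label{eq:contract}
\St\omega\le\Big(1-\frac{1-\E_0\sqrt H}{n}\Big)\omega,\qquad
\sum_{i\ge0}\St^i(\max z)\le\frac1\gamma\sum_kz_k .
\end{equation}
The second inequality holds because $\St$ lowers $\sum_kz_k$ by $\gamma\max z$. Starting from $\hat W_0=0$, define
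\begin{equation}\label{eq:W}
c_n(x;w)=\gamma x\hat W_{n-1}(w)+\bar\nu\,b(w)+h\big(xa(w),\lambda\Pi(w)\big),\qquad
\hat W_n=\sum_{i\ge0}\St^ic_n ,
\end{equation}
and put $W_n=\hat W_n/\Pi$. In the series, $c_n$ is evaluated with the leader first. Its formula also makes sense when $x$ is not the leader.

\begin{lemma}\label{lem:limit}
The series converges, and $\hat W_n\preceq C\omega\log\lambda$ on $\R_m$. There is $c_*>0$, depending only on the densities, such that whenever $z_1=\max z$,
\begin{equation}\label{eq:slackW}
T_kW_n(z)-T_1W_n(z)\ge c_*\,p_1\,(1-z_k/z_1).
\end{equation}
\end{lemma}
\begin{IEEEproof}
On $\R_m$ we have $b(w)\le Cx$, and $a(w)$ and $\Pi(w)$ are bounded. By induction, $c_n\preceq C\omega\log\lambda$. The first claim follows from \eqref{eq:contract}.

For any $u>0$, define $r_n$ by
\begin{equation}\label{eq:r}
\gamma u\,r_n(u;w)=c_n(u;w)+\E_0\hat W_n(uH,w)-\hat W_n(u,w).
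\end{equation}
The right side is the loss from giving the next ladder step to the process with odds $u$. It vanishes for $u\ge\max w$, and $r_1=0$.

\emph{Step 1: $r_n$ is nonincreasing in $u$.} We use induction on $n$. Let $w=(x,v)$ with $x=\max w>u$. Expand both values of $\hat W_n$ in \eqref{eq:r} by one ladder step of $x$. This gives
\begin{align*}
\gamma u\,\big[r_n(u;x,v)-\E_0r_n(u;xH,v)\big]
={}&\big[c_n(u;x,v)-\E_0c_n(u;xH,v)\big]\\
&-\big[c_n(x;u,v)-\E_0c_n(x;uH,v)\big].
\end{align*}
Fix $v$. For a function of one variable, put $qG(t)=[G(t)-\E_0G(tH)]/(\gamma t)$. With $j(t)=\gamma^{-1}h(a(t,v),\lambda\Pi(t,v))$, we have
\[
c_n(u;t,v)=\gamma u\big[\hat W_{n-1}(t,v)+j(t)-D_1^{-1}a(t,v)\log u\big]+\bar\nu\,b(t,v).
\]
The slopes of $a(t,v)$ and $b(t,v)$ in $t$ are $a(v)+\Pi(v)$ and $b(v)+\Pi(v)$. By \eqref{eq:r} for $n-1$,
\[
q\hat W_{n-1}(t,v)=\text{const}-\frac{a(v)\log t}{D_1}+\frac{\bar\nu\,b(v)}{\gamma t}-r_{n-1}(t;v).
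\]
Substituting these expressions yields
\begin{equation}\label{eq:interchange}
r_n(u;x,v)=\gamma x\,[\iota_v(x)-\iota_v(u)]+\E_0r_n(u;xH,v),
\end{equation}
where
\begin{equation}\label{eq:iota}
\iota_v(t)=\Pi(v)\Big(\frac{\log t}{D_1}-\frac{\bar\nu}{\gamma t}\Big)+qj(t)-r_{n-1}(t;v).
\end{equation}
Up to an affine function, $j(t)=-D_1^{-1}\Pi(t,v)\,s\log s$ with $s=1+\sigma(t,v)$. Hence
\[
tj''(t)=-\frac{\Pi(v)\,t}{D_1s(1+t)^3}\ge-\frac{\Pi(v)}{2D_1}.
\]
Since $qj(t)=\gamma^{-1}\E_0\int_H^1j'(ty)\,dy$, the same lower bound holds for $t(qj)'(t)$. With $c_0=\min\{1/(2D_1),\bar\nu/\gamma\}$, the induction hypothesis now shows that
\begin{equation}\label{eq:index}
\iota_v(t)-c_0\Pi(v)\,(\log t-1/t)\quad\text{is nondecreasing.}
\end{equation}
Let $(x_i,v_i)$ be the state after $i$ successive ladder steps of the leader of $w$. Iterating \eqref{eq:interchange} gives
\begin{equation}\label{eq:rseries}
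r_n(u;w)=\E_0\sum_{i\ge0}\gamma x_i\,[\iota_{v_i}(x_i)-\iota_{v_i}(u)]^+.
\end{equation}
The remainder tends to zero, because $r_n(u;\cdot)$ is bounded on bounded sets and vanishes once $x_i\le u$, which eventually happens. Each term in \eqref{eq:rseries} is nonincreasing in $u$.

\emph{Step 2: from a ladder step to one sample.} Fix $w$ and put
\[
U(u)=b(w)D_0^{-1}\log u-a(w)D_1^{-1}u\log u.
\]
Then $(I-P)U=\hat\sigma(u,w)$. Since $\E_0\log H=-D_0\bar\nu$, the function $(I-P_-)U$ differs from $c_n(u;w)$ by a multiple of $u$. Thus, for a suitable constant $\kappa_0$, the function $G(u)=\hat W_n(u,w)-U(u)-\kappa_0u$ satisfies $(I-P_-)G=-\gamma u\,r_n$.

Also $|G(u)|$ is bounded by a multiple of $(1+u)(1+|\log u|)$, so S3 applies. A change of measure from $\Prb_0$ to $\Prb_1$ then gives
\begin{equation}\label{eq:WH}
\hat\sigma(u,w)+\E_0\hat W_n(u\Lambda,w)-\hat W_n(u,w)=\gamma u\,\E_1\big[r_n(u;w)-r_n(uJ;w)\big].
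\end{equation}
This is zero when $u$ is a leader. Otherwise, keep only the term $i=0$ of \eqref{eq:rseries}, and put $Y=\min(J,x/u)$. By \eqref{eq:index} and $\log Y\ge1-1/Y$, the right side of \eqref{eq:WH} is at least
\[
c_0\gamma^2\,x(1+u)\Pi(v)\,\E_1(1-1/Y)\ \ge\ c_0\gamma^2\,\E_1(1-1/J)\;x(1+u)\Pi(v)\,(1-u/x).
\]
Dividing by $\Pi(z)$ proves \eqref{eq:slackW} with $c_*=c_0\gamma^2\E_1(1-1/J)>0$.
\end{IEEEproof}

The loss in \eqref{eq:slackW} vanishes at ties. To transfer it to $F_n$, we must therefore approximate derivatives as well as values.

\begin{lemma}\label{lem:approx}
On $\{z\in\R_m:\max z\le\sqrt\lambda\}$, we have $\hat F_n-\hat W_n\preceq o(1)\max z$.
\end{lemma}
\begin{IEEEproof}
We use induction on $n$. Put $\varepsilon_n=\hat F_n-\hat W_n$, $A=xa(w)$ and $y=\lambda\Pi(w)$. Note that $y/A\ge\sqrt\lambda/n$. Comparing \eqref{eq:DP} for $\xi=\nu$ with \eqref{eq:W} gives
\begin{equation}\label{eq:err}
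\varepsilon_n=e+\gamma x\,\varepsilon_{n-1}(w)+\St\varepsilon_n,\qquad e=\inf_\tau\,(g_\tau+e_\tau),
\end{equation}
where
\[
g_\tau=A\mu_\tau+y\alpha_\tau-h(A,y),\qquad
e_\tau=-b(w)\,\E_0(\nu-\tau)^+-\E_0[\Delta(xH,w);\,\tau<\nu].
\]
We claim that $e\preceq o(1)x$.

By \eqref{eq:coarse} and \eqref{eq:mono}, both $\hat F_n(x,w)$ and $\Delta(xH,w)$ are $\preceq C(x+\sqrt x)\log\lambda$. Fix a state. Every sufficiently near-optimal $\tau$ in \eqref{eq:err} satisfies
\begin{equation}\label{eq:small}
\lambda\alpha_\tau\le C(x+\sqrt x)\log\lambda ,
\end{equation}
because the penalty is part of the total cost. The rule of Lemma~\ref{lem:one}(a) satisfies \eqref{eq:small} too. For any such $\tau$, in a neighborhood of the state,
\[
e_\tau\preceq Cx\Big(\E_0[\nu;\tau<\nu]+\frac{(1+x)\log^2\lambda}{\lambda}\Big)=o(1)x .
\]
Here we used that $\nu$ is integrable and $\alpha_\tau\to0$ uniformly. Lemma~\ref{lem:one}(b) now gives $|e|\le o(1)x$.

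It also gives $\eta=o(1)$ such that every sufficiently near-optimal $\tau$ satisfies
\[
|g_\tau|\le\eta A,\qquad A\mu_\tau+ty\alpha_\tau\ge h(A,ty)-\eta A\quad(1/2\le t\le2).
\]
Subtracting, we get $(t-1)y\alpha_\tau\ge\gamma AD_1^{-1}\log t-2\eta A$. The choices $t=1\pm\sqrt\eta$ show that
\[
y\,\partial_yg_\tau=y\alpha_\tau-\gamma A/D_1=O(\sqrt\eta)A.
\]
By homogeneity, $A\,\partial_Ag_\tau=g_\tau-y\,\partial_yg_\tau$ obeys the same bound. The derivatives of $\log A$ and $\log y$ with respect to $\log z_k$ lie in $[0,1]$. Hence $|z_k\partial_kg_\tau|\le o(1)x$ at the chosen state $z$.

Use the same $\tau$ at a state $z'$ with the same leader, at a small logarithmic distance $s$ from $z$.  Letting $\tau$ approach optimality at $z$, we obtain $e(z')-e(z)\le o(1)xs+O(s^2)$. For fixed $\lambda$, the last term is locally uniform in $z$. Exchanging $z$ and $z'$ proves the claim.

By induction, $\gamma x\,\varepsilon_{n-1}(w)\preceq o(1)x$ as well. Also $|\varepsilon_n|\le C\omega\log\lambda$, so $\St^i\varepsilon_n\to0$. Iterating \eqref{eq:err} and using \eqref{eq:contract} finishes the proof.
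\end{IEEEproof}

\begin{lemma}\label{lem:loss}
Let $n\ge2$, and suppose that $V_{n-1}=F_{n-1}$ on $(0,m]^{n-1}$ for all large $\lambda$. Put $c=\min\{1/4,c_*/2\}$, which does not depend on $m$. For all large $\lambda$, all $z\in\R_m$ with $z_1=\max z$, and all $k$,
\begin{equation}\label{eq:slackF}
\sigma(z)+T_kF_n(z)-F_n(z)\ge c\,p_1\,(1-z_k/z_1).
\end{equation}
\end{lemma}
\begin{IEEEproof}
For a leader $k$ this follows from \eqref{eq:F}. Let $x=z_1$ and $u=z_k<x$.

\emph{Case 1: $x$ is large.} For any $x>0$ and any $w$, define $R$ by
\begin{equation}\label{eq:R}
F_n(x,w)=F_{n-1}(w)+\varphi\big(p_1(1+\sigma(w)),\,\lambda(1-p_1)\big)+R(x,w).
\end{equation}
Lemmas~\ref{lem:coarse} and~\ref{lem:one}(a) give the global bound
\begin{equation}\label{eq:Rglobal}
|R(x,w)|\le C+Cp_1\sum_j\log^+(w_j/x)\le C(1+\log^+\max w).
\end{equation}
Suppose that $\max w\le m''<x$, and let $\xi$ be the first passage below $m''$. Compare \eqref{eq:DP} for $\Delta$ with the same equation for $\varphi(xa,\lambda\Pi)$. This gives
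\[
|\hat R(x,w)|\le b(w)\,\E_0\xi+\sup_{x'<m''}|\hat R(x',w)|,
\]
and hence
\begin{equation}\label{eq:Rdecay}
|R(x,w)|\le C(m'')\,\frac{1+\log x}{x},
\end{equation}
uniformly in $\lambda$.

Using \eqref{eq:Rglobal} and A1, choose $m''\ge m$ so that the event $\{u\Lambda>m''\}$ contributes at most $1/16$ to $T_k|R|$ on $\R_m$. Then choose $m'\ge\max(3,m'')$ so that the right side of \eqref{eq:Rdecay} is at most $1/32$ for $x>m'$. For these $x$, we have $|T_kR-R|\le1/8$.

Since $F_{n-1}\ge V_{n-1}$ everywhere, with equality at $w$, equation \eqref{eq:V} gives $\sigma(w)+T_kF_{n-1}(w)\ge F_{n-1}(w)$. Apply Lemma~\ref{lem:one}(c) with $A=p_1$ to the middle term of \eqref{eq:R}. The left side of \eqref{eq:slackF} is then at least $p_1-p_1/2-1/8\ge1/4$.

\emph{Case 2: $x\le m'$.} By \eqref{eq:F}, the left side of \eqref{eq:slackF} is at least $T_kF_n-T_1F_n$. Let $v$ denote the other $n-2$ coordinates. By symmetry,
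\[
\Pi(z)\,(T_k-T_1)(F_n-W_n)(z)=\E_0\big[\varepsilon_n(u\Lambda,x,v)-\varepsilon_n(x\Lambda,u,v)\big].
\]
The segment joining these two points in logarithmic coordinates stays in $\R_{m'}$. Its coordinates are at most $x\max(1,\Lambda)$. If $x\Lambda\le\sqrt\lambda$, Lemma~\ref{lem:approx} with $m'$ bounds the absolute difference by
\[
o(1)\,x(1+\Lambda)\min\{1,\log(x/u)\}.
\]
If $x\Lambda>\sqrt\lambda$, the coarse estimate $\varepsilon_n\preceq C\omega\log\lambda$ bounds it by
\[
Cx\Lambda\log^2(m'\Lambda)\min\{1,\log(x/u)\}.
\]
By A1, $\E_0[\Lambda\log^2(m'\Lambda);\,\Lambda>\sqrt\lambda/m']\to0$. Also $\min\{1,\log(x/u)\}\le2(1-u/x)$ and $\Pi(z)\ge1+x$. Therefore $(T_k-T_1)(F_n-W_n)=o(1)p_1(1-u/x)$, and \eqref{eq:slackW} completes the proof.
\end{IEEEproof}

Lemma~\ref{lem:loss} does not yet prove optimality. A competing strategy may leave $\R_m$ and reach states where following the leader is not optimal. The next lemma shows that getting there costs more than can be gained.

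\begin{lemma}\label{lem:barrier}
For every $n\le K$ and $m\ge1$, and all sufficiently large $\lambda$, we have $V_n=F_n$ on $\R_m$. On this set, no action on a non-leader attains the minimum in \eqref{eq:V}.
\end{lemma}
\begin{IEEEproof}
The case $n=1$ is trivial. Assume the claim for $n-1$ and every $m$. Put
\[
\chi(z)=c'\log^+\frac{z_{(2)}}{m},\qquad c'=\frac{c}{8\max\{1,\E_1\log^+\Lambda\}},\qquad G=F_n-\chi .
\]
By \eqref{eq:coarse}, $F_n-V_n$ is bounded uniformly in $z$ and $\lambda$. So there is $m_1\ge m$, independent of $\lambda$, such that $G\le V_n$ outside $\R_{m_1}$. Take $\lambda$ large enough that the induction hypothesis and Lemma~\ref{lem:loss} hold with $m_1$.

Probing a leader cannot increase $\chi$. Probing a non-leader $k$ increases $\log z_{(2)}$ by at most $\min\{\log(z_1/z_k),\log^+\Lambda\}$. It can increase $\chi$ only if $z_1>m$, in which case $p_1>1/2$. Hence $T_k\chi-\chi\le(c/2)p_1(1-z_k/z_1)$. It follows that on $\R_{m_1}$,
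\begin{equation}\label{eq:sub}
\sigma+T_kG-G\ge(c/2)\,p_1(1-z_k/z_1)\ge0.
\end{equation}

Now consider a declaration at $z\in\R_{m_1}$. Declaring a leader has value $\lambda(1-p_1)+V_{n-1}(w)$, which is at least $F_n(z)$ by induction. Declaring a non-leader costs at least $\lambda/(1+m_1)$, which exceeds $F_n(z)=O(\log\lambda)$ for large $\lambda$.

Run a stationary strategy that is optimal for $V_n$, with states $Z_t$ and $Z_0=z\in\R_{m_1}$. Let $\tau$ be the first time that it declares or leaves $\R_{m_1}$. In either case, $G(Z_\tau)\le V_n(Z_\tau)$. By \eqref{eq:sub} and \eqref{eq:V}, the process $(G-V_n)(Z_{t\wedge\tau})$ is a submartingale. Hence
\[
G(z)-V_n(z)\le\E[F_n(Z_t);\,\tau>t]\le C\log\lambda\;\big(\E[\sigma(Z_t);\,\tau>t]\big)^{1/2}.
\]
The last expectation tends to zero, since its sum over $t$ is at most $V_n(z)$. Thus $G\le V_n$ everywhere.

On $\R_m$ we have $G=F_n\ge V_n$, so the three functions are equal there. At such a state, $\sigma+T_kV_n-V_n\ge\sigma+T_kG-G$. By \eqref{eq:sub}, this is positive for every non-leader $k$. Declaring a non-leader was excluded above.
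\end{IEEEproof}

\emph{Proof of part (i).} Choose $m\ge1$ at least as large as all the prior odds, and apply Lemma~\ref{lem:barrier} for every $n\le K$. Actions on leaders keep the state in $\R_m$. On that set, \eqref{eq:V} and \eqref{eq:F} therefore have the same minimizing actions. The equivalence follows from S1.

The choice between probing and declaring the leader is decided by the sign of
\begin{equation}\label{eq:sign}
\vartheta(p_1)=\sigma(z)+T_1V_n(z)-\lambda(1-p_1)-V_{n-1}(w).
\end{equation}
This function is concave in $p_1$, since $\sigma+T_1V_n$ is an infimum of costs that are affine in $p_1$. Moreover $V_n(\cdot,w)\ge V_{n-1}(w)$: simulating process $1$ and deleting its time slots gives a strategy for the other processes. Hence $\vartheta(p_1)\ge p_1-\lambda(1-p_1)$, which is positive near $1$. By concavity, $\vartheta(p)\ge0$ implies $\vartheta>0$ on $(p,1)$. This gives the boundary $B_\lambda(w)$.

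\emph{Proof of part (ii).} Describe a strategy by the probability that it begins with each finite sequence of actions, as a function of the samples seen along that sequence. These functions take values in $[0,1]$ and obey linear consistency conditions. They form a convex compact set in a product of $L^\infty$ spaces with their weak-$*$ topologies. Both $\cost$ and $\FA$ are sums of nonnegative continuous linear functionals, so they are lower semicontinuous. The infimum is therefore attained.

The function $\cost^*(\alpha,0)$ is convex and nonincreasing in $\alpha$. It is finite for $\alpha>0$, since Lemma~\ref{lem:coarse} provides strategies of finite cost with $\FA=O(\lambda^{-1}\log\lambda)$. Let $-\lambda(\alpha)$ be a subgradient at $\alpha$, and let $V^\lambda$ denote $V_K$ at the prior odds. Then
\begin{equation}\label{eq:dual}
\cost^*(\alpha,0)=V^{\lambda(\alpha)}-\lambda(\alpha)\alpha=\max_{\lambda\ge0}\,(V^\lambda-\lambda\alpha),
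\end{equation}
and every solution of \eqref{eq:problem} minimizes $\cost+\lambda(\alpha)\FA$. By Lemma~\ref{lem:coarse}, the maximum in \eqref{eq:dual} tends to infinity as $\alpha\to0$. Since $V^\lambda\le K\lambda$, this forces $\lambda(\alpha)\to\infty$. Part (i) now applies.

\emph{The arithmetic case.} By A2, all reachable odds lie in $z_0e^{d\mathbb Z}$ for some $z_0$. We restrict Lemmas~\ref{lem:limit}--\ref{lem:barrier} to these states and use only bounds on values. This suffices in Lemma~\ref{lem:loss}, because a non-leader has $1-u/x\ge1-e^{-d}$. Two further changes are needed.

First, take the minimum defining $\varphi_\infty$ over $t\in d\mathbb Z$. The optimal rule for $\varphi$ still stops at $AL_t\ge\ell y$ for a constant $\ell$. So S2 again gives $\varphi=\varphi_\infty+o(A)$, and Lemma~\ref{lem:one} holds with $\ell$ in place of $\zeta D_1$. For $t\in e^{d\mathbb Z}$,
\[
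\varphi_\infty(tA,y)=t\big[\varphi_\infty(A,y)-AD_1^{-1}\log t\big].
\]
Hence the formula for $h$ and equations \eqref{eq:interchange}--\eqref{eq:iota} remain valid, with $j(t)=\varphi_\infty(a(t,v),\lambda\Pi(t,v)/z_0)$ up to an affine function.

Second, we must check \eqref{eq:index}. The function $s\mapsto\varphi_\infty(s,\lambda/z_0)$ is piecewise linear. Its slope drops by $d/D_1$ at points whose successive ratios are $e^d$. The quantity $s=1+\sigma(t,v)$ changes by a factor less than $e^d$ between $t$ and $te^d$, so it meets at most one such point. Thus, for almost every $t$,
\[
j'(te^d)-j'(t)\ge-\frac{\Pi(v)\,d}{D_1(1+t)}.
\]
By \eqref{eq:iota}, on the lattice,
\[
\iota_v(te^d)-\iota_v(t)\ge\Pi(v)\Big[\frac{d}{\gamma D_1}\,\E_0\!\int_H^1\frac{ty}{1+ty}\,dy+\frac{\bar\nu(1-e^{-d})}{\gamma t}\Big].
\]
The bracket is at least a positive constant times $1+1/t$: use its first term for $t\ge1$ and its second for $t\le1$. This gives \eqref{eq:index} on the lattice, with another constant $c_0>0$. The rest of the proof is unchanged. \hfill$\blacksquare$

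\subsection{Proof of Theorem~\ref{th:form}}\label{app:form}

(a) Fix $t>0$ and put $x=t\lambda/(1+\sigma(w))$. By Lemma~\ref{lem:barrier}, we may replace $V$ by $F$ in \eqref{eq:sign}. By \eqref{eq:Rglobal} and \eqref{eq:Rdecay}, $T_1R\to0$ uniformly for bounded $w$. Substituting \eqref{eq:R} gives
\[
\vartheta(p_1)=\frac{\lambda}{1+x}\,\big[t+\E_0\varphi(t\Lambda,1)-1\big]+o(1).
\]
The prefactor tends to $(1+\sigma(w))/t$. By the proof of Lemma~\ref{lem:one}(a), the bracket has the sign of $t-\zeta D_1$. This proves \eqref{eq:boundary}.

(b) By \eqref{eq:W} and induction, $W_K$ is affine in $\log\lambda$. Lemmas~\ref{lem:approx} and~\ref{lem:barrier} give $V^\lambda=W_K+o(1)$, and Lemma~\ref{lem:coarse} identifies the slope. Thus
\[
V^\lambda=(Q/D_1)\log\lambda+W^*+o(1).
\]
Comparing $\lambda(\alpha)$ with $t\lambda(\alpha)$ in \eqref{eq:dual} gives $(t-1)\lambda(\alpha)\alpha\ge(Q/D_1)\log t-o(1)$ for every fixed $t>0$. Hence $\lambda(\alpha)\alpha\to Q/D_1$. Substituting in \eqref{eq:dual} gives the expansion.

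(c) Split the strategy into ladder steps, each of which may be cut short by a declaration. Every step starts with odds at most the largest prior odds. Within a step, the strategy uses the rule of Lemma~\ref{lem:one}(a) with $A=xa(w)$ and $y=\lambda\Pi(w)$. By Lemma~\ref{lem:one}(b) and the proof of Lemma~\ref{lem:approx}, this rule attains \eqref{eq:DP} to within $o(1)x$. By \eqref{eq:contract}, these errors have expected sum $o(1)$ up to the next declaration. There are at most $K$ declarations, and $F_n\ge0$. So the total cost is at most $F_K+o(1)=V_K+o(1)$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:two}}\label{app:two}

The untruncated strategy has finite cost, so $\sum_t\sigma(Z_t)<\infty$ almost surely. The odds of all undeclared processes therefore tend to zero, and the truncated strategy terminates. Under $\theta_k=1$, the likelihood ratio of process $k$ ever falls to $\beta$ with probability at most $\beta$. Truncation increases neither $\cost$ nor $\FA$. Thus the strategy is feasible and costs at most $\cost^*(\alpha,0)$.

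Conversely, take any strategy feasible for $(\alpha,\beta)$ with cost $\cost\le\cost^*(\alpha,0)$. We convert it into one without misses. Put $N=\lceil\beta^{-1/2}\rceil$, and insert a reserved slot after every $N$ original slots. Assign the reserved slots to the $K$ processes in rotation.

When the original strategy would declare $k$ normal, start a fresh one-sided SPRT in the slots reserved for $k$. This test declares $k$ abnormal when its likelihood ratio reaches $1/(\alpha\beta)$. Skip any slot that is not used. The new strategy has at most $\alpha+K\alpha\beta$ expected false alarms. By S2, its cost is at most
\[
(1+1/N)\,\cost+C\beta N\log\frac1{\alpha\beta}.
\]
With $\lambda=\lambda(\alpha)$, equation \eqref{eq:dual} now gives
\[
\cost^*(\alpha,0)\le(1+1/N)\,\cost+C\beta N\log\frac1{\alpha\beta}+K\lambda\alpha\beta .
\]
Finally, \eqref{eq:dual} and Lemma~\ref{lem:coarse} give $\lambda\alpha\le2(V^\lambda-V^{\lambda/2})\le C$, and hence $\cost\le C\log(1/(\alpha\beta))$. The claimed bound follows. \hfill$\blacksquare$

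\end{document}
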